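\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smooth classes of operator systems and spaces]{The classification problem for operator systems and spaces with prescribed matrix levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely generated operator systems and spaces are known to be smoothly classifiable. We determine all the smooth classes of separable operator systems and spaces that are defined by conditions on finitely many matrix levels. In particular, the operator systems with a given state space $K$ are smoothly classifiable if and only if $K$ is a Choquet simplex or has compact affine homeomorphism group. The operator spaces with a given underlying Banach space $E$ are smoothly classifiable if and only if $E$ has compact isometry group. When $E$ is infinite-dimensional and has the Radon--Nikod\'ym property, we show that their classification is exactly as complex as the universal action of the isometry group modulo scalars.
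\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Choi and Effros \cite{CE}, an operator system $S$ is described by its unit and the positive cones of the spaces $M_n(S)$. The first cone carries the same information as the state space, which is a compact convex set. Likewise an operator space is a Banach space with compatible norms on all its matrix levels. A classification of such objects thus has two parts: one must classify the low levels, and then the ways of continuing them.

Borel complexity theory measures the difficulty of such problems. An equivalence relation on a standard Borel space is \emph{smooth} if it has a complete invariant that is a Borel function with values in $\R$. Complete order isomorphism of separable operator systems is very far from smooth. It is Borel reducible to an orbit equivalence relation of a Polish group \cite{EFPRTT}, and every such relation is Borel reducible to it \cite{Sab}. At the other extreme, Arveson classified the operator systems in matrix algebras \cite{Arv}. Argerami, Coskey, Kalantar, Kennedy, Lupini, and Sabok then proved that all finitely generated, that is, finite-dimensional, operator systems form a smooth class, and that the same holds for operator spaces up to complete isometry \cite[Theorem 4.1 and Section 5]{ACK}. The complexity of classifying the subspaces of certain Hilbertian operator spaces was computed by Oikhberg and Rosendal \cite{OR}.

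In this paper we replace finite-dimensionality in the theorem of \cite{ACK} by a necessary and sufficient condition. Fix $k\ge1$. A \emph{$k$-order isomorphism} is a unital linear bijection which, together with its inverse, is $k$-positive. We call an operator system \emph{$k$-determined} if its first $k$ cones have only one continuation. Let $\C$ be a Borel class of separable operator systems that is closed under $k$-order isomorphism. Our main result, Theorem \ref{main}, says that \emph{complete order isomorphism is smooth on $\C$ if and only if $k$-order isomorphism is smooth on $\C$ and every member of $\C$ is $k$-determined or has a compact group of $k$-order automorphisms}.

For $k=1$ this is a statement about state spaces. We show that the $1$-determined systems are those whose state space is a Choquet simplex. Hence the operator systems with state space $K$ are smoothly classifiable exactly when $K$ is a simplex or its group of affine homeomorphisms is compact (Corollary \ref{states}). The theorem of \cite{ACK} is the case of the class of finite-dimensional convex sets. There are also infinite-dimensional smooth classes, such as the systems that have the same state space as the unitization of $\bigoplus_nM_n$.

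For operator spaces the same characterization holds, with no exception corresponding to simplices (Theorem \ref{spaces}). Here we can often compute the complexity in the nonsmooth case as well. If $E$ is an infinite-dimensional separable Banach space with the Radon--Nikod\'ym property and $G$ is its isometry group, then every Borel action of $G/\T$ embeds into the action on the operator space structures on $E$ (Theorem \ref{universal}). We do not compute the exact complexity for arbitrary Banach spaces, or for nonsmooth classes of operator systems.

The sufficiency of our conditions rests on compactness, as does the argument in \cite{ACK}. Most of the work goes into necessity. Solecki proved that every noncompact Polish group has \emph{some} nonsmooth action \cite{Sol}, and we use his covering lemma together with a cocycle construction of the usual Glimm--Effros type. Our action is given in advance, however, and convexity tends to erase whatever one tries to code in it. We deal with this by passing to stabilizers until a single extreme point witnesses noncompactness. To keep that point visible we perturb a nearly maximizing functional, an idea that goes back to Lindenstrauss \cite{Lin}.

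Section \ref{S:par} introduces the parametrizations and proves sufficiency. Section \ref{S:groups} contains the facts about Polish groups. Operator systems are treated in Section \ref{S:sys} and operator spaces in Section \ref{S:sp}. The verifications of Borelness are in Appendix \ref{app}.

All operator systems and spaces are separable, complete, and nonzero. Groups of operators carry the strong operator topology, and dual spaces the weak* topology. An invertible operator $g$ acts on linear maps by $gu=u\circ g^{-1}$. We write $u(y)$ for the result of applying a map $u$ entrywise to a matrix $y$. An action is smooth if its orbit equivalence relation is. We refer to \cite{Gao,Kec} for descriptive set theory, to \cite{Pau} for completely positive maps, and to \cite{Alf} for convexity.

\section{Parametrizing structures with prescribed matrix levels}\label{S:par}

We use the standard Borel parametrization $\Xi$ of \cite[Section 2]{ACK}. A code in $\Xi$ lists the norms of all matrices over the rational span of a generating sequence. A class is \emph{Borel} if its set of codes is Borel. Fix $k\ge1$ for the rest of the paper.

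\subsection{Operator systems}

Write $\cong$ for complete order isomorphism and $\cong_k$ for $k$-order isomorphism. Let $S$ be an operator system, with self-adjoint part $V$ and state space $K$. The group $\Aut_k(S)$ of $k$-order automorphisms is a closed group of isometries of $V$, and hence Polish. By Kadison duality $\Aut_1(S)$ is the group $\Aut(K)$ of affine homeomorphisms of $K$, with the uniform topology.

An operator system structure is determined by the function
\[
h(y)=\inf\{t\in\R:y\le t1\},\qquad y\in M_n(S)_{\sa},\ n\ge 1 .
\]
Let $\cO_k(S)$ be the set of operator system structures on the underlying space of $S$ that have the same unit, involution, and first $k$ cones as $S$. With pointwise convergence of the functions $h$, it is a compact metrizable space on which $\Aut_k(S)$ acts continuously. Two structures are isomorphic exactly when they lie in the same orbit. A choice of generating sequence identifies $\cO_k(S)$ with a set of codes.

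Let $\B_n$ be the compact convex set of unital $k$-positive maps $S\to M_n$. For $u\in\B_n$ and a self-adjoint matrix $y$ over $S$, let $h_u(y)$ be the largest eigenvalue of $u(y)$. The direct sum of all maps in $\B_k$ induces a structure $S_{\min}\in\cO_k(S)$, the $k$-minimal structure of \cite{PTT,Xha}. We denote its function by $a$. For $y\in M_n(S)_{\sa}$,
\begin{equation}\label{a}
a(y)=\sup_{u\in\B_k}h_u(y)=\sup_\gamma h(\gamma^*y\gamma),
\end{equation}
where $h$ is the function of $S$ and $\gamma$ ranges over the isometries $\mathbb C^{\min(k,n)}\to\mathbb C^n$. More generally, for $D\subset\B_n$ the direct sum of the maps in $\B_k\cup D$ induces a structure $S_D\in\cO_k(S)$, whose function is
\[
h_D=\max\Big(a,\ \sup_{u\in D}h_u\Big).
\]

Let $\A_n\subset\B_n$ be the set of unital completely positive maps $S_{\min}\to M_n$. An $n$-positive map into $M_n$ is completely positive. Therefore $u\in\B_n$ belongs to $\A_n$ if and only if $h_u\le a$ on $M_n(S)_{\sa}$, and $\A_n=\B_n$ for $n\le k$. For any structure in $\cO_k(S)$, the set of unital completely positive maps into $M_n$ lies between $\A_n$ and $\B_n$. Hence $S$ is $k$-determined, meaning that $\cO_k(S)$ is a single point, if and only if $\A_n=\B_n$ for all $n$.

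\subsection{Operator spaces}

For operator spaces $\cong$ denotes complete isometry, and $\cong_k$ denotes linear isomorphism that is isometric on the $k$th matrix level. Let $\Aut_k(X)$ be the corresponding automorphism group of $X$. Let $\cO_k(X)$ be the compact space of operator space structures on $X$ with the same first $k$ norms as $X$. The $k$-minimal structure $X_{\min}\in\cO_k(X)$ is induced by all complete contractions $X\to M_k$; see \cite{ORi}. The norm of $y\in M_n(X_{\min})$ is the supremum of $\|\gamma y\gamma'\|_{M_k(X)}$ over all contractions $\gamma\in M_{k,n}$ and $\gamma'\in M_{n,k}$.

\subsection{Reduction to a single action}

In both categories the map $S\mapsto S_{\min}$ is a Borel reduction of $\cong_k$ to $\cong$, by the formulas above. Since $\cong$ reduces to an orbit equivalence relation \cite{EFPRTT}, each $\cong_k$-class is Borel.

\begin{proposition}\label{reduce}
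Let $\C$ be a Borel class of operator systems, or of operator spaces, that is closed under $\cong_k$.
\begin{enumerate}
\item If $\cong$ is smooth on $\C$, then $\cong_k$ is smooth on $\C$, and $\Aut_k(S)$ acts smoothly on $\cO_k(S)$ for every $S\in\C$.
\item Suppose that $\cong_k$ is smooth on $\C$, and that every $S\in\C$ is a $k$-determined operator system or has $\Aut_k(S)$ compact. Then $\cong$ is smooth on $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the reduction $S\mapsto S_{\min}$ and the inclusion $\cO_k(S)\subset\C$.

In (2), the $k$-determined systems form an invariant Borel set by Lemma \ref{borel}(1), and $\cong$ agrees with $\cong_k$ on it. So we may assume that all the groups $\Aut_k(S)$ are compact. Then $\cong$ is Borel on $\C$ by Lemma \ref{borel}(2).

Suppose that it is not smooth. By the Harrington--Kechris--Louveau theorem \cite{HKL}, the relation $E_0$ of eventual equality on $2^\N$ has a Borel reduction to it. As $\cong_k$ is smooth, the zero-one law shows that this reduction sends a conull set into the $\cong_k$-class of a single $S$. By Lemma \ref{borel}(2), the restriction of $E_0$ to this set reduces to the action of $\Aut_k(S)$ on $\cO_k(S)$. Actions of compact groups are smooth, and this contradicts the zero-one law.
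\end{proof}

\section{Smooth actions of Polish groups}\label{S:groups}

We need two published results. By Effros' theorem \cite{Eff}, if a Polish group $G$ acts continuously on a Polish space and the orbit $Gz$ is $G_\delta$, then $g\mapsto gz$ is an open map onto $Gz$. By a lemma of Solecki \cite{Sol} and Uspenskij \cite{Usp}, a Polish group $G$ is compact if for every neighborhood $U$ of $1$ there is a finite set $F$ with $G=FUF$. The next lemma is standard.

\begin{lemma}\label{generic}
If a Polish group $G$ acts continuously and smoothly on a Polish space, then comeager many points have a $G_\delta$ orbit.
\end{lemma}

\begin{proof}
A Borel complete invariant $\pi$ is continuous on a dense $G_\delta$ set $C$. The set $C^*$ of points $z$ such that $gz\in C$ for comeager many $g$ is invariant, comeager, and $G_\delta$. If $z_n\to z$ in $C^*$, a single $g$ moves all these points into $C$, so $\pi(z_n)\to\pi(z)$. Hence the orbits in $C^*$ are relatively closed.
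\end{proof}

Call a subset $R$ of a group $H$ \emph{sparse} if $F(R\cup R^{-1})F\ne H$ for every finite $F\subset H$.

\begin{proposition}\label{chain}
Let $G$ be a noncompact Polish group, and let $Z_0\leftarrow Z_1\leftarrow\cdots$ be Polish $G$-spaces with continuous equivariant maps, where $Z_0$ is a point. Let $z=(z_j)$ be a point of the inverse limit with trivial stabilizer. Suppose that the orbits of $z$ and of all the $z_j$ are $G_\delta$, and let $H_j$ be the stabilizer of $z_j$. Then there are $j$ and a neighborhood $W$ of $z_{j+1}$ such that $\{g\in H_j:gz_{j+1}\in W\}$ is sparse in $H_j$.
\end{proposition}

\begin{proof}
Suppose not. The letters $U,U_1,U_2$ will denote symmetric neighborhoods of $1$ in $G$. The orbit $H_jz_{j+1}$ is $G_\delta$, since it is the part of $Gz_{j+1}$ lying over $z_j$. By Effros' theorem for $H_j$, the set $UH_{j+1}$ contains a set of the form $\{g\in H_j:gz_{j+1}\in W\}$. That set is not sparse, so $H_j\subset FUH_{j+1}UF$ for some finite $F$.

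We show by induction on $j$ that for every $U$ there is a finite $F$ with $G=FUH_jUF$. This is trivial for $j=0$. For the inductive step choose $U_1$ with $U_1^2\subset U$, and a finite $F_1$ with $H_j\subset F_1U_1H_{j+1}U_1F_1$. Next choose $U_2$ with $U_2F_1\subset F_1U_1$ and $F_1U_2\subset U_1F_1$. Then for some finite $F_2$,
\[
G=F_2U_2H_jU_2F_2\subset F_2F_1UH_{j+1}UF_1F_2 .
\]

By Effros' theorem for $z$, every $U$ contains some $H_j$. So $G=FU^3F$ for a finite $F$, and $G$ is compact by the lemma of Solecki and Uspenskij. This is a contradiction.
\end{proof}

\begin{lemma}\label{cocycle}
If $R$ is sparse in a subgroup $H$ of a Polish group, there is a Borel map $c\colon E_0\to H$ such that $c(\alpha,\beta)c(\beta,\delta)=c(\alpha,\delta)$, and $c(\alpha,\beta)\notin R$ whenever $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
We choose $b_n\in H$ recursively, writing $g_s=b_{n-1}^{s_{n-1}}\cdots b_0^{s_0}$ for $s\in2^n$. Take $b_n\notin F(R\cup R^{-1})F$, where $F=\{g_s^{\pm1}:s\in2^n\}$. Put $c(\alpha,\beta)=g_{\alpha|n}^{-1}g_{\beta|n}$ for $n$ large. If $\alpha$ and $\beta$ last differ at $n$, then $c(\alpha,\beta)=g_{\alpha|n}^{-1}b_n^{\pm1}g_{\beta|n}\notin R$.
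\end{proof}

We will combine this lemma with the following consequence of the zero-one law. An action is not smooth if there is a Borel map from $2^\N$ that sends $E_0$-classes into orbits and under which every orbit has a countable preimage.

\section{The classification of operator systems with prescribed matrix levels}\label{S:sys}

\begin{theorem}\label{main}
Let $\C$ be a Borel class of separable operator systems that is closed under $k$-order isomorphism. The following statements are equivalent:
\begin{enumerate}
\item complete order isomorphism is smooth on $\C$;
\item $k$-order isomorphism is smooth on $\C$, and every $S\in\C$ is $k$-determined or has $\Aut_k(S)$ compact.
\end{enumerate}
\end{theorem}

In view of Proposition \ref{reduce}, we fix an operator system $S$ that is not $k$-determined, and put $G=\Aut_k(S)$ and $\cO=\cO_k(S)$. We have to show that $G$ is compact if it acts smoothly on $\cO$.

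\subsection{Matrix states of least size}

Let $d\ge2$ be least such that $\A_d\ne\B_d$. Set
\[
\cN=\B_d\setminus\A_d,\qquad Y=M_d(S)_{\sa}=(M_d)_{\sa}\otimes V .
\]
From now on $a$, $h_u$, and $h_D$ are regarded as functions on $Y$. They are uniformly Lipschitz, $a$ is $G$-invariant, and $h_{gu}(gy)=h_u(y)$.

Let $\tau$ be the normalized trace of $M_d$, and let $[u]$ be the class of $u\in\B_d$ under conjugation by the unitary group $U(d)$. Norms of maps are computed on $V$; they are invariant under $G$ and $U(d)$. For a unit vector $\xi\in\mathbb C^d\otimes\mathbb C^d$ define $\omega_{u,\xi}\in Y^*$ by $\omega_{u,\xi}(y)=\langle u(y)\xi,\xi\rangle$. Writing $\xi=\sum_ie_i\otimes\gamma e_i$ with $\gamma\in M_d$, we have
\begin{equation}\label{omega}
\omega_{u,\xi}(b\otimes x)=\operatorname{Tr}\big(b^{T}\gamma^*u(x)\gamma\big).
\end{equation}
We say that $\xi$ has \emph{full rank} if $\gamma$ is invertible.

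\begin{lemma}\label{rigid}
Let $u,w\in\B_d$ and $y\in Y$.
\begin{enumerate}
\item If $\omega_{u,\xi}(y)>a(y)$, then $\xi$ has full rank, and $\omega_{u,\xi}=\omega_{w,\zeta}$ implies $[u]=[w]$.
\item If $h_u(y)>a(y)$, then $h_u(y)$ is a simple eigenvalue of $u(y)$.
\item If $h_u(y)=h_w(y)>a(y)$ and $h_w\le h_u$ near $y$, then $[u]=[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi\in\mathbb C^d\otimes L$ with $\dim L<d$, then the compression of $u$ to $L$ belongs to $\A_{\dim L}$, and so $\omega_{u,\xi}\le a$. Thus $\gamma$ is invertible. Suppose that $\omega_{u,\xi}=\omega_{w,\zeta}$, where $\zeta$ corresponds to $\eta\in M_d$. By \eqref{omega}, $\gamma^*u(\cdot)\gamma=\eta^*w(\cdot)\eta$. Evaluating at $1$ shows that $\eta\gamma^{-1}$ is unitary.

(2) Every complex subspace of $M_d$ of dimension at least two contains a nonzero singular matrix. Now apply (1) to the top eigenspace.

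(3) By (2), $h_u$ and $h_w$ are differentiable at $y$, with derivatives $\omega_{u,\xi}$ and $\omega_{w,\zeta}$ for the respective top eigenvectors. The derivatives agree, and (1) applies.
\end{proof}

Say that $[u]$ is \emph{active} in $S_D$ if $h_D=h_u>a$ on a nonempty open subset of $Y$. This depends only on the structure $S_D$, and is compatible with the action of $G$. By Lemma \ref{rigid}(3) and the separability of $Y$, only countably many classes are active in a given structure. If $v\in\cN$, then $[v]$ is the only active class in $S_{\{v\}}$.

\begin{lemma}\label{spike}
Suppose that $R$ is sparse in a subgroup $H$ of $G$, and that $u\in\B_d$ and $y\in Y$ satisfy
\[
h_u(y)>\max\Big(a(y),\ \sup_{g\in H\setminus R}h_{gu}(y)\Big).
\]
Then the action of $G$ on $\cO$ is not smooth.
\end{lemma}

\begin{proof}
Let $c$ be given by Lemma \ref{cocycle}. Fix a Borel injection $r\colon2^\N\to[1-\eps,1]$, and put
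\[
u_\beta=r(\beta)u+(1-r(\beta))(\tau u)1,\qquad D_\alpha=\{c(\alpha,\beta)u_\beta:\beta\mathrel{E_0}\alpha\}.
\]
Then $c(\delta,\alpha)D_\alpha=D_\delta$, so the Borel map $\alpha\mapsto S_{D_\alpha}$ sends $E_0$-classes into orbits. If $\eps$ is small enough, the hypothesis gives $h_{D_\alpha}=h_{u_\alpha}>a$ near $y$. Hence $[u_\alpha]$ is active in $S_{D_\alpha}$.

The set of numbers $\|w-(\tau w)1\|$, with $[w]$ active, is countable and depends only on the orbit of the structure. For $S_{D_\alpha}$ it contains $r(\alpha)\|u-(\tau u)1\|$, and $u\ne(\tau u)1$ because $u\notin\A_d$. So each orbit has a countable preimage.
\end{proof}

Let $\E$ be the set of $v\in\B_d$ such that for every open neighborhood $W$ of $[v]$ in the compact metrizable space $\B_d/U(d)$ there is $y\in Y$ with
\begin{equation}\label{exposed}
h_v(y)>\max\Big(a(y),\ \sup_{[w]\notin W}h_w(y)\Big).
\end{equation}

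\begin{lemma}\label{extreme}
The set $\E$ is a nonempty $G_\delta$ subset of $\cN$, invariant under $G$ and $U(d)$.
\end{lemma}

\begin{proof}
Invariance is clear. For each $n$, the points $v$ that satisfy \eqref{exposed} for some $y$ and some open $W$ of diameter less than $1/n$ form an open set. The intersection of these sets is $\E$.

Let $Q\subset Y^*$ be the closed convex hull of the compact set of all $\omega_{w,\zeta}$ with $w\in\B_d$. Let $Q_0=\{\omega\in Q:\omega\le a\}$. This is a proper closed convex subset, and its support function is $a$. So $Q$ has an extreme point $\omega\notin Q_0$. By Milman's theorem $\omega=\omega_{v,\xi}$ for some $v$ and $\xi$.

Given a neighborhood $W$ of $[v]$, Lemma \ref{rigid}(1) shows that $\omega$ is not in the compact set $Q_0\cup\{\omega_{w,\zeta}:[w]\notin W\}$. By Milman's theorem again, it is not in the closed convex hull of this set. A separating element $y\in Y$ satisfies \eqref{exposed}.
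\end{proof}

\subsection{Coding sequences of states}

The next lemma stores a sequence of states in small perturbations of a single point of $\cN$. The perturbations are arranged along a parabola, so that none of them is hidden by the others.

\begin{lemma}\label{naming}
If $G$ acts smoothly on $\cO$, then it acts smoothly on $\cN\times K^\N$.
\end{lemma}

\begin{proof}
Fix a countable dense set of real-linear operators on $(M_d)_{\sa}$ vanishing at $1$. A \emph{parameter} $\pi$ consists of three such operators $L_0,L_1,L_2$, a rational $\eps\in(0,1)$, and an integer $J\ge1$. Put $\eps_j=2^{-j^2}$. Given $\pi$ and $(v,\bar f)\in\cN\times K^\N$, define $t_i=L_i\circ v$ and
\begin{align*}
u&=(1-\eps)v+\eps(\tau v)1,\\
u_j&=(1-\eps_j^2)\big(u+\eps_j(t_0+jt_1+j^2t_2)\big)+\eps_j^2f_{j-J}1\qquad(j\ge J).
\end{align*}
Let $Z_\pi$ be the invariant Borel set of pairs $(v,\bar f)$ such that
\begin{enumerate}
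\item[(a)] every $u_j$ belongs to $\B_d$;
\item[(b)] for each $n\ge J$ there is $y\in Y$ with $h_{u_n}(y)>\max(a(y),\sup_{j\ne n}h_{u_j}(y))$;
\item[(c)] the norm distance $\rho_j$ from $u_j$ to $[u]$ is strictly decreasing in $j$.
\end{enumerate}

\emph{Step 1: the sets $Z_\pi$ cover $\cN\times K^\N$.} Fix $v\in\cN$. Choose $\eps$ and $y$ with $h_u(y)>a(y)$, and let $\xi$ be a unit top eigenvector of $u(y)$. Let $V_0\subset V$ be the common kernel of $v$ and $u$, and let $m$ be its codimension. Then $m\ge3$. Otherwise $v$ would have commutative range and would be a direct sum of states.

Let $T$ be the space of real-linear maps $V\to(M_d)_{\sa}$ vanishing on $V_0+\R1$. These are the maps $L\circ v$ with $L(1)=0$. Put $Y_0=(M_d)_{\sa}\otimes(V_0+\R1)$. Since $\xi$ has full rank, \eqref{omega} shows that the pairing
\[
(t,z)=\langle t(z)\xi,\xi\rangle
\]
identifies $T$ with the dual of $Y/Y_0$.

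The subspace $Y_1=\{z\in Y:u(z)\xi=0\}$ has real codimension at most $2d^2$. As $(b\otimes1)\xi=0$ forces $b=0$, we have $Y_1\cap Y_0=(M_d)_{\sa}\otimes V_0$, which has codimension $md^2$. Therefore the image of $Y_1$ in $Y/Y_0$ has dimension at least $(m-2)d^2\ge4$. Choose $z_0,z_1,z_2\in Y_1$ linearly independent modulo $Y_0+\R y$. Then choose $t_0,t_1,t_2\in T$ with $(t_i,y)=0$ and $(t_i,z_j)=\delta_{ij}$.

Let $B$ be a small ball about $0$ in the span of $z_0,z_1,z_2$. For $y'\in y+B$, the number $h_u(y)$ is still the top eigenvalue of $u(y')$, with eigenvector $\xi$ and a uniform spectral gap. It also exceeds $a(y')$. First-order perturbation theory gives, uniformly in $y'\in y+B$,
\begin{equation}\label{pert}
h_w(y')=h_u(y)+(w-u,y')+O(\|w-u\|^2).
\end{equation}
The affine map $y'\mapsto((t_i,y'))_{i\le2}$ takes $y+B$ onto a neighborhood of $0$ in $\R^3$. This persists under small changes of the $t_i$, so we may assume that $t_i=L_i\circ v$ with $L_i$ in our countable set. Consequently there are $\kappa>0$ and $y_n\in y+B$ such that
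\[
(t_0+jt_1+j^2t_2,\ y_n)=\kappa n^{-2}\big(\tfrac12-(j-n)^2\big)\qquad(j,n\ge1).
\]

The map $b\mapsto(1-\eps)b+\eps\tau(b)1$ has a positive definite Choi matrix. Adding a small operator $L$ with $L(1)=0$ therefore leaves it unital and completely positive. This gives (a) for large $J$. By \eqref{pert},
\[
h_{u_j}(y_n)=h_u(y)+\kappa\eps_jn^{-2}\big(\tfrac12-(j-n)^2\big)+O(j^4\eps_j^2),
\]
uniformly in $n$ and $\bar f$. If $j\ne n$ then $|j-n|/n\ge1/(j+1)$, so the middle term is at most $-\kappa\eps_j/(2(j+1)^2)$. Thus, for $J$ large and distinct $j,n\ge J$,
\[
h_{u_j}(y_n)\le h_u(y),\qquad h_{u_n}(y_n)\ge h_u(y)+\kappa\eps_n/(4n^2).
\]
This proves (b). Since $h_u(y_n)=h_u(y)$, it also gives $C^{-1}j^{-2}\eps_j\le\rho_j\le Cj^2\eps_j$ for a constant $C$. So (c) holds for large $J$.

\emph{Step 2: decoding.} On $Z_\pi$ consider the equivariant Borel map $(v,\bar f)\mapsto S_D$, where $D=\{u_j:j\ge J\}$. We claim that $S_D$ determines $\bar f$.

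By (b) each $[u_j]$ is active. Since $u_j\to u$ in norm, the supremum of $h_w(y)$ over $w\in D$ is always attained in $D\cup\{u\}$. So by Lemma \ref{rigid}(3) the only other class that can be active is $[u]$. In the quotient norm metric, $[u]$ is the unique accumulation point of the active classes. Condition (c) then recovers the enumeration of the classes $[u_j]$. In particular $S_D$ determines the states
\[
\tau u_j=\tau u+\eps_j(\tau t_0+j\,\tau t_1+j^2\tau t_2)+O(\eps_j^2).
\]
Their asymptotics determine $\tau u$, $\tau t_2$, $\tau t_1$, and $\tau t_0$ in turn. The exact formula for $u_j$ now determines $f_{j-J}$.

Finally, choose $d^2$ unit vectors $\eta_l\in\mathbb C^d$ whose rank-one projections span $M_d$. Before applying the above map, insert the states $\langle v(\cdot)\eta_l,\eta_l\rangle$ at the beginning of $\bar f$. The resulting structure determines $v$ as well. So $\cN\times K^\N$ is covered by countably many invariant Borel sets, each admitting an equivariant Borel injection into $\cO$.
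\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ is not compact but acts smoothly on $\cO$. Let $\partial K$ be the Polish space of extreme points of $K$. Consider the Polish $G$-spaces
\[
Z_0=\{*\},\qquad Z_1=\E/U(d),\qquad Z_{j+2}=\E\times(\partial K)^j\quad(j\ge0),
\]
with inverse limit $\E\times(\partial K)^\N$. All these actions are smooth. For $Z_1$ use the injection $[v]\mapsto S_{\{v\}}$, and for the others use Lemma \ref{naming}.

The projections from the inverse limit are continuous and open. By Lemma \ref{generic}, a generic point $z=(v,f_0,f_1,\dots)$ and all its projections have $G_\delta$ orbits. Its stabilizer is trivial, because a generic sequence is dense in $\partial K$. Proposition \ref{chain} gives $j$ and $W$ such that $R=\{g\in H:gz_{j+1}\in W\}$ is sparse in $H=H_j$.

If $j=0$, then \eqref{exposed} and Lemma \ref{spike} contradict smoothness.

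If $j=1$, then $H$ acts isometrically on the norm-compact set $[v]$, whose norm and pointwise topologies agree. So $R$ contains $\{g\in H:\|gv-v\|<\eta\}$ for some $\eta>0$. Total boundedness gives $H=FR$ with $F$ finite, and $R$ is not sparse.

Suppose that $j\ge2$. Then $H$ fixes $v$, and $R=\{g\in H:gf\in W'\}$ for some $f\in\partial K$ and some neighborhood $W'$ of $f$. By Choquet's lemma, slices form a neighborhood base at an extreme point. So there are $x\in V$ and $\theta>0$ with
\begin{equation}\label{slice}
(gf)(x)\le f(x)-\theta\qquad(g\in H\setminus R).
\end{equation}
Choose $y$ with $h_v(y)>a(y)$, and put $u=(1-\eps)v+\eps f1$. Taking $\eps>0$ small and scaling down $x$ and $\theta$, we can arrange that $h_{gu}(y')>a(y')$ whenever $g\in H$ and $\|y'-y\|\le2\|x\|$.

For $g_0\in H$ let $y'=y+1\otimes(g_0x-x)$. As $v(g_0x)=v(x)$, we have for every $g\in H$
\[
(gu)(y')=(1-\eps)v(y)+\eps(gf)(y-1\otimes x)\otimes1+\eps(gf)(g_0x)1 .
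\]
The last term is a scalar. Therefore
\[
h_{gu}(y')=\psi(g)+\eps(g_0^{-1}gf)(x),
\]
where $\psi$ is a bounded function on $H$ that does not depend on $g_0$. Now choose $g_0$ with $\psi(g_0)>\sup\psi-\eps\theta/2$. By \eqref{slice},
\[
h_{g_0gu}(y')\le h_{g_0u}(y')-\eps\theta/2\qquad(g\in H\setminus R).
\]
So $u$ and $g_0^{-1}y'$ satisfy the hypothesis of Lemma \ref{spike}. This is again a contradiction.
\end{proof}

\subsection{Operator systems with a given state space}

It remains to identify the $1$-determined systems. In finite dimensions the following result is due to Passer, Shalit, and Solel \cite{PSS}; see also \cite{ALPP}. We give a proof that works in any dimension. The function $\Phi$ in it is suggested by the comparison of classical and quantum Fisher information \cite{Petz}.

\begin{proposition}\label{simplex}
An operator system is $1$-determined if and only if its state space $K$ is a Choquet simplex.
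\end{proposition}

\begin{proof}
Here $k=1$ and $S_{\min}\subset C(K)$. If $K$ is a simplex, then $V^{**}$ is the self-adjoint part of a commutative von Neumann algebra containing $S_{\min}$. Positive maps $S\to M_n$ extend positively to this algebra, and so are completely positive on $S_{\min}$.

Conversely suppose that $\A_2=\B_2$. Every positive map $S\to M_2$ has the form $\gamma^*u(\cdot)\gamma$ with $u\in\B_2$. By Arveson's extension theorem, it is then given by a positive $M_2$-valued measure on $K$. We must show that $V^*$ is a lattice. Write a given element of $V^*$ as $\alpha-\beta$, with $\alpha,\beta\ge0$ and $\alpha(1)$ minimal. Then $\alpha$ and $\beta$ have no nonzero positive common minorant. We show that $\alpha$ is the supremum of $\alpha-\beta$ and $0$.

Put $p=\alpha+\beta$, and for $z\in V_+$ define
\[
\Phi(z)=\sup\Big\{\sum_j\frac{\alpha(w_j)^2}{p(w_j)}:z=w_1+\dots+w_n,\ w_j\in V_+\Big\},
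\]
where $0/0=0$. The function $\Phi$ is superadditive and positively homogeneous, and $0\le\Phi\le\alpha$. Fix an interior point $x$ of $V_+$. By the Hahn--Banach theorem there is $b\in V^*$ with $b\ge\Phi$ on $V_+$ and $b(x)=\Phi(x)$. The map
$\left(\begin{smallmatrix}b&\alpha\\ \alpha&p\end{smallmatrix}\right)$
is positive, so it is given by a positive matrix-valued measure. This yields a positive measure $\mu$ on $K$ and a real function $t\in L^2(\mu)$ such that, for $w\in V_+$,
\[
p(w)=\int w\,d\mu,\qquad\alpha(w)=\int tw\,d\mu,\qquad b(w)\ge\int t^2w\,d\mu .
\]

Given $\eps>0$, choose $x=\sum w_j$ attaining $\Phi(x)$ to within $\eps$. Let $t_j=\alpha(w_j)/p(w_j)\in[0,1]$. Then
\[
\sum_j\int(t-t_j)^2w_j\,d\mu\le b(x)-\sum_j\frac{\alpha(w_j)^2}{p(w_j)}\le\eps .
\]
As $\eps$ is arbitrary, $0\le t\le1$ almost everywhere. The functional $w\mapsto\int t(1-t)w\,d\mu$ is then a positive common minorant of $\alpha$ and $\beta$. So $t^2=t$ almost everywhere, and $\Phi(x)=b(x)\ge\alpha(x)$. It follows that
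\[
\sum_j\min\{\alpha(w_j),\beta(w_j)\}\le2\sum_j\frac{\alpha(w_j)\beta(w_j)}{p(w_j)}=2\Big(\alpha(x)-\sum_j\frac{\alpha(w_j)^2}{p(w_j)}\Big)\le2\eps .
\]
If $\varphi\ge0$ and $\varphi\ge\alpha-\beta$, then $\varphi-\alpha$ dominates both $-\alpha$ and $-\beta$. Summing over the $w_j$ gives $(\varphi-\alpha)(x)\ge-2\eps$. Hence $\varphi\ge\alpha$.
\end{proof}

\begin{corollary}\label{states}
Let $\C$ be a Borel class of separable operator systems defined by a property of the state space. Then $\C$ is smoothly classifiable if and only if its state spaces are smoothly classifiable up to affine homeomorphism, and each of them is a Choquet simplex or has compact affine homeomorphism group. In particular, the operator systems with a given state space $K$ are smoothly classifiable if and only if $K$ is a Choquet simplex or $\Aut(K)$ is compact.
\end{corollary}

Finite-dimensional compact convex sets have compact automorphism groups. They are smoothly classifiable, since passing to John position reduces affine equivalence to an action of the orthogonal group. So Corollary \ref{states} contains \cite[Theorem 4.1]{ACK}.

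If $K$ is the state space of a separable unital C*-algebra $A$, then $\Aut(K)$ is the group of Jordan automorphisms of $A$, and $K$ is a simplex exactly when $A$ is commutative. When $A$ is the unitization of the $c_0$-sum $\bigoplus_nM_n$, every Jordan automorphism preserves each summand. The group is then compact and the classification is smooth. For $A=C([0,1],M_2)$ it is not smooth.

\section{The classification of operator spaces with prescribed matrix levels}\label{S:sp}

\begin{theorem}\label{spaces}
Let $\C$ be a Borel class of separable operator spaces that is closed under $\cong_k$. Complete isometry is smooth on $\C$ if and only if $\cong_k$ is smooth on $\C$ and $\Aut_k(X)$ is compact for every $X\in\C$.
\end{theorem}

A Borel $G$-space is \emph{universal} if every standard Borel $G$-space admits an equivariant Borel injection into it. Lancien proved that a separable Banach space with the Radon--Nikod\'ym property has an equivalent locally uniformly rotund norm that is invariant under all surjective linear isometries \cite{Lan}; see also \cite{AFGR}. The next theorem therefore applies, for instance, whenever $X$ is reflexive and infinite-dimensional.

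\begin{theorem}\label{universal}
Let $X$ be a separable infinite-dimensional operator space. Suppose that its underlying Banach space has an equivalent locally uniformly rotund norm invariant under $G=\Aut_k(X)$. Then $\cO_k(X)$ is a universal Borel $G/\T$-space.
\end{theorem}

Fix an infinite-dimensional $X$, with underlying Banach space $E$. Let $G=\Aut_k(X)$, and let $B$ be the unit ball of $E^*$. Write $\mathcal K(B^r)$ for the space of nonempty compact subsets of $B^r$. For $C\in\mathcal K(B^r)$ put
\[
q_C(x_1,\dots,x_r)=\max_{\bar f\in C}\sum_{i=1}^r|f_i(x_i)|^2 .
\]
Both theorems rest on the following coding.

\begin{lemma}\label{code}
For any sequence $(r_l)$ of positive integers there is an equivariant Borel map $\Theta\colon\prod_l\mathcal K(B^{r_l})\to\cO_k(X)$ such that $\Theta((C_l)_l)$ determines all the functions $q_{C_l}$.
\end{lemma}

\begin{proof}
For a matrix $y$ over $E$, let $\|y\|_{(j)}$ be the supremum of $\|w(y)\|$ over all contractions $w\colon E\to M_j$. Let $\|y\|_{(\infty)}=\sup_j\|y\|_{(j)}$. Clearly $\|y\|_{(j)}\le j^2\|y\|_{(1)}$. Paulsen proved that the ratio $\|y\|_{(\infty)}/\|y\|_{(1)}$ of the maximal and minimal norms is unbounded whenever $E$ is infinite-dimensional \cite{Pau92}; see \cite[Chapter 3]{Pis}.

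Put $\kappa=1/(2k^2)$ and $\lambda_n=\kappa2^{-n^2}$ for $n\ge1$. We can choose recursively integers $k=j_0<j_1<\cdots$ and square matrices $y_n$ over $E$ with
\[
\|y_n\|_{(j_n)}=\lambda_n^{-1},\qquad\|y_n\|_{(\infty)}\le2\lambda_n^{-1},\qquad\|y_n\|_{(j_{n-1})}\le2^{-n}.
\]
Then
\begin{equation}\label{small}
\sum_{m\ne n}\lambda_m\|y_n\|_{(j_m)}\longrightarrow0\qquad(n\to\infty).
\end{equation}
Partition the positive integers into finite blocks. Give each block a label $l$, so that every label occurs infinitely often and blocks with label $l$ have $r_l$ elements.

Let $P=\{n_1,\dots,n_r\}$ be a block with label $l$. Take $\bar f\in C_l$ and contractions $w_i\colon E\to M_{j_{n_i}}$, with $w_i$ acting on the $i$th factor of a tensor product. Form the map $u$ below. For $\bar x\in E^r$ also form the matrix $z_P(\bar x)$, in which $y_{n_i}$ likewise acts on the $i$th factor of a tensor product:
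\[
u=\begin{pmatrix}\lambda_{n_1}w_1&\cdots&\lambda_{n_r}w_r\\ \kappa f_11&&\\&\ddots&\\&&\kappa f_r1\end{pmatrix},\qquad
z_P(\bar x)=\begin{pmatrix}y_{n_1}&\cdots&y_{n_r}\\1\otimes x_1&&\\&\ddots&\\&&1\otimes x_r\end{pmatrix}.
\]
Define the norm of a matrix $y$ in $\Theta((C_l)_l)$ to be the maximum of its norm in $X_{\min}$ and the supremum of $\|u(y)\|$ over all such maps $u$, for all blocks. Each $u$ has norm at most $2\kappa=k^{-2}$, so it is contractive on the first $k$ levels of $X$. Thus $\Theta$ takes values in $\cO_k(X)$. It is equivariant and Borel.

Fix $l$ and $\bar x$ with $\|x_i\|\le1/2$. Let $P$ tend to infinity through the blocks with label $l$. The norm of $z_P(\bar x)$ in $X_{\min}$ is at most $1/2+o(1)$. By \eqref{small} the same bound holds for $\|u(z_P(\bar x))\|$, uniformly over all $u$ attached to blocks other than $P$.

Now let $u$ be attached to $P$, and put $T_i=\lambda_{n_i}w_i(y_{n_i})$. Consider a unit vector $\xi=(\xi_{ii'})$, whose indices refer to the columns of $u$ and of $z_P(\bar x)$. The terms $\lambda_{n_i}w_i(y_{n_{i'}})$ with $i\ne i'$, the terms $\lambda_{n_i}w_i(x_{i'})$, and the terms $f_i(y_{n_{i'}})$ all tend to zero uniformly. Hence
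\[
\|u(z_P(\bar x))\xi\|^2=\Big\|\sum_iT_i\xi_{ii}\Big\|^2+\kappa^2\sum_{i,i'}|f_i(x_{i'})|^2\|\xi_{ii'}\|^2+o(1).
\]
The $T_i$ are contractions acting on different tensor factors, and the $w_i$ can be chosen to give them norm one. In that case there is a unit product vector $\eta$ with $T_iT_i^*\eta=\eta$ for all $i$. Taking each $\xi_{ii}$ to be a nonnegative multiple of $T_i^*\eta$ gives equality in $\|\sum T_i\xi_{ii}\|\le\sum\|\xi_{ii}\|$. It follows that the squared norm of $z_P(\bar x)$ in $\Theta((C_l)_l)$ converges to
\[
\max_{\bar f\in C_l}\ \max_{\sum s_{ii'}^2=1}\Big[\Big(\sum_is_{ii}\Big)^2+\kappa^2\sum_{i,i'}|f_i(x_{i'})|^2s_{ii'}^2\Big].
\]
The inner maximum is the top eigenvalue of a diagonal perturbation of a rank-one matrix with eigenvalue $r$. So the limit equals
\[
r+\frac{\kappa^2}{r}\,q_{C_l}(\bar x)+O\big(\max_i\|x_i\|^4\big).
\]
Replacing $\bar x$ by $t\bar x$ and letting $t\to0$ recovers $q_{C_l}(\bar x)$.
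\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
By Proposition \ref{reduce}, it suffices to derive a contradiction when $G$ is noncompact and acts smoothly on $\cO_k(X)$. Noncompactness implies that $X$ is infinite-dimensional.

Given $(f_n)\in B^\N$, apply Lemma \ref{code} to the singletons of the functionals $f_n$, $(f_n+f_m)/2$, and $(f_n+if_m)/2$. By polarization their moduli determine $(f_n)$ up to a common scalar in $\T\subset G$. So $G$ acts smoothly on $B^\N$. Apply Lemma \ref{generic} and Proposition \ref{chain} to the spaces $Z_j=(\partial B)^j$ and a generic sequence $(f_0,f_1,\dots)$ of extreme points. We obtain $j$, the stabilizer $H$ of $f_0,\dots,f_{j-1}$, and a neighborhood $W$ of $f=f_j$ in $B$ such that $R=\{g\in H:gf\in W\}$ is sparse in $H$.

We claim that there are $\phi\in B$, $x_0\in E$, and a sparse set $R'\subset H$ with
\begin{equation}\label{peak}
|\phi(x_0)|>\sup_{g\in H\setminus R'}|(g\phi)(x_0)| .
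\end{equation}
Suppose first that $j=0$. Choose a neighborhood $W'$ of $f$ and a finite $F\subset\T$ with $\T W'\subset FW$. Then $R'=\{g:gf\in\T W'\}$ is covered by finitely many translates of $R$, so it is sparse. An element $x_0$ defining a slice that contains $f$ and lies in $W'$ gives \eqref{peak} with $\phi=f$.

Suppose next that $j\ge1$. Choose $x$ and $\theta>0$ with $\re(gf)(x)\le\re f(x)-\theta$ for $g\in H\setminus R$. Choose $e\in E$ with $f_0(e)=1$, and let $\phi=(f_0+\eps f)/2$. For $g,g_0\in H$ and $x'=e+g_0x-x$ we have $f_0(x')=1$. Hence, uniformly in $g$ and $g_0$,
\[
2|(g\phi)(x')|=1+\eps\re(gf)(e-x)+\eps\re(g_0^{-1}gf)(x)+O(\eps^2).
\]
Let $g_0$ maximize $g\mapsto\re(gf)(e-x)$ over $H$ to within $\theta/2$. For small $\eps$ we obtain \eqref{peak} with $R'=R$ and $x_0=g_0^{-1}x'$. This proves the claim.

Let $c$ be the cocycle of Lemma \ref{cocycle} for $R'$. For $\alpha\in2^\N$ and a finite binary word $s$, let $C_{\alpha,s}$ be the closure of
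\[
\{0\}\cup\{c(\alpha,\beta)\phi:\beta\mathrel{E_0}\alpha,\ s\subset\beta\}.
\]
The Borel map $\alpha\mapsto\Theta((C_{\alpha,s})_s)$ sends $E_0$-classes into orbits. Fix $t$ strictly between the squares of the two sides of \eqref{peak}. Let $I_\alpha$ be the set of $\beta\in2^\N$ for which there is a nonempty open set of $x\in E$ on which
\[
q_{C_{\alpha,s}}(x)>t\iff s\subset\beta\qquad\text{for all }s .
\]
Open sets corresponding to distinct $\beta$ are disjoint, so $I_\alpha$ is countable. It contains $\alpha$ by \eqref{peak}. By Lemma \ref{code} it depends only on the orbit of $\Theta((C_{\alpha,s})_s)$. So every orbit has a countable preimage, contradicting smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $(x_i)$ be dense in $E\setminus\{0\}$. Let $f_i\in B$ be a positive multiple of a functional norming $x_i$ in the invariant locally uniformly rotund norm. Then $|f_i(gx_i)|\le f_i(x_i)$ for all $g\in G$. Moreover $|f_i(g_nx_i)|\to f_i(x_i)$ implies $\operatorname{dist}(g_nx_i,\T x_i)\to0$.

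For a closed $\T$-invariant set $F\subset G$, let $C_r(F)$ be the closure of $\{0\}\cup\{(gf_1,\dots,gf_r):g\in F\}$. We claim that $g_0\in F$ if and only if
\[
q_{C_r(F)}(g_0x_1,\dots,g_0x_r)=\sum_{i\le r}f_i(x_i)^2\qquad\text{for all }r .
\]
Necessity is clear. Conversely, these equalities give $g_n\in F$ such that $\operatorname{dist}(g_n^{-1}g_0x_i,\T x_i)\to0$ for every $i$. A subsequence of $g_n^{-1}g_0$ then converges strongly to an isometry for which every nonzero vector is an eigenvector. This isometry is a scalar, so $g_0\in F$.

Apply Lemma \ref{code} to the sets $C_r(F_n)$, for a sequence $(F_n)$ of such closed sets. We obtain an equivariant Borel injection into $\cO_k(X)$ of the space of sequences of closed subsets of $G/\T$. That space, with the left translation action, is a universal Borel $G/\T$-space by \cite[Theorem 2.6.1]{BK}.
\end{proof}

\begin{corollary}
Let $E$ be a separable infinite-dimensional complex Banach space with the Radon--Nikod\'ym property, and let $G$ be its isometry group.
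\begin{enumerate}
\item Complete isometry of operator space structures on $E$ is Borel bireducible with the universal orbit equivalence relation of $G/\T$.
\item Every closed subgroup $H$ of $G$ containing $\T$ is the complete isometry group of an operator space structure on $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $k=1$ in Theorem \ref{universal}. For (2), use the image of the point $H$ of the coset space $G/H$.
\end{proof}

Part (2) is an operator space counterpart of the results of Ferenczi and Rosendal on realizing groups as isometry groups of renormings \cite{FR}. Part (1) shows that operator space structures on $\ell_2$ are not classifiable by countable structures, since conjugacy of unitary operators is not \cite{KS}.

\appendix
\section{Borel computations}\label{app}

We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}. It states that a Borel subset of the product of a standard Borel space and a Polish space, all of whose vertical sections are $\sigma$-compact, has a Borel projection and a Borel uniformization.

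\begin{lemma}\label{borel}
\leavevmode
\begin{enumerate}
\item The class of $k$-determined operator systems is Borel.
\item Let $\C$ be a Borel class of operator systems, or of operator spaces, all of whose groups $\Aut_k(S)$ are compact. Then $\cong$ is Borel on $\C$. For each $S\in\C$, the restriction of $\cong$ to the $\cong_k$-class of $S$ in $\C$ is Borel reducible to the action of $\Aut_k(S)$ on $\cO_k(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each code provides a dense sequence $(x_i)$, which for an operator system we take in the self-adjoint part. Norms of matrices over the rational span of this sequence are Borel functions of the code. So are the values of $h$, because $h(y)=\|y+t1\|-t$ for $t\ge\|y\|$, and the values of $a$, by \eqref{a}.

(1) Describe a map $u\colon S\to M_n$ by the sequence $(u(x_i))$. Membership in $\B_n$ is expressed by countably many Borel conditions, and $\B_n$ is compact. A map $u\in\B_n$ lies outside $\A_n$ if and only if $h_u(y)>a(y)$ for some rational self-adjoint matrix $y$. So the pairs $(S,u)$ with $u\in\B_n\setminus\A_n$ form a Borel set with $\sigma$-compact sections. Its projection is Borel for every $n$.

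(2) Let $S$ and $S'$ have dense sequences $(x_i)$ and $(x_j')$. Describe a map $\varphi\colon S\to S'$ witnessing $S\cong_kS'$ by the array $(\|\varphi(x_i)-x_j'\|)_{i,j}\in\R^{\N\times\N}$. From the array one obtains, in a Borel way, subsequences of $(x_j')$ converging to the points $\varphi(x_i)$. The defining properties of $\varphi$ are then countably many Borel conditions. The same holds for the property of being a complete order isomorphism or a complete isometry.

The array depends continuously on $\varphi$. For fixed $S,S'\in\C$, the set of all these maps $\varphi$ is empty or homeomorphic to $\Aut_k(S)$, and those witnessing $S\cong S'$ form a closed subset. Both sets of arrays therefore have compact sections over $\C\times\C$. Projecting the second shows that $\cong$ is Borel. Uniformizing the first selects a map $S\to S'$ for each $S'\cong_kS$. Pulling back the structure of $S'$ along this map gives the required reduction.
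\end{proof}

\end{document}
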